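\documentclass[11pt, a4paper, fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Obj}{Obj}
\DeclareMathOperator{\im}{im}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\P}{\mathcal{P}}

\title{Stable Objects and Maximal Green Sequences\\ in Abelian Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Br\"ustle, Smith and Treffinger which determines when a stability function on an abelian length category induces a maximal green sequence.
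The proof starts from the definitions and needs neither Harder--Narasimhan filtrations nor semistable objects.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Stability passed from Mumford's geometric invariant theory \cite{Mu} to representation theory through the work of King \cite{Ki} and others.
Rudakov \cite{Ru} then reduced it to a single axiom, the see-saw property, which makes sense in any abelian category.

Let $\A$ be an abelian length category and let $\phi$ be a stability function on $\A$ with values in a totally ordered set $\P$.
Building on \cite{B16}, Br\"ustle, Smith and Treffinger \cite{BST} attach to $\phi$ the chain of torsion classes
\[
\T_p=\{M\in\A : \phi(N)\geq p \text{ for all non-zero quotients $N$ of $M$}\},\qquad p\in\P .
\]
Their main theorem decides when this chain is a \textit{maximal green sequence}, that is, a finite maximal chain of torsion classes; this is a categorical form of a notion due to Keller \cite{Ke}.
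In the terminology of \cite{E14}, the function $\phi$ is \textit{discrete} if stable objects of equal phase are isomorphic.

\begin{theorem}[{Theorem \ref{main}; \cite[Theorems 1.1 and 3.5]{BST}}]\label{intro}
Assume that no value of $\phi$ is a maximal element of $\P$.
Then the classes $\T_p$ form a maximal green sequence if and only if there are finitely many of them and $\phi$ is discrete.
\end{theorem}

The proof in \cite{BST} rests on two theorems of Rudakov: the Harder--Narasimhan filtration of an object by semistable objects, and the Jordan--H\"older filtration of a semistable object by stable ones.
It also uses a description of $\T_p$ as an extension closure, and the fact that the semistable objects of one phase form a wide subcategory.
Its longest step is to check that a certain extension closure is closed under quotients.

The proof given here uses none of this.
We show that an inclusion $\T_p\subsetneq\T_q$ can be refined exactly when $\T_q\setminus\T_p$ contains two non-isomorphic stable objects (Proposition \ref{cover}).
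Given an intermediate torsion class, the two objects are found by minimising length.
Given the two objects, an intermediate class is cut out by the condition $\Hom_\A(-,S)=0$, so its closure properties are automatic.

\bigskip
Later work offers other routes to Theorem \ref{intro}, each through a general structure theorem.
Cover relations between torsion classes are described by bricks in \cite{BCZ, DIRRT}, intervals with a wide heart are determined in \cite{AP}, and maximal green sequences are matched with maximal Hom-orthogonal sequences of bricks in \cite[Appendix]{DK} and \cite{LL}.
To apply these results one must still compare the bricks or hearts in question with the stable objects.
The argument closest to ours is that of Li and Qu \cite[Section 3.1]{LQ}.
Using a criterion of Chen, Lin and Ruan \cite{CLR}, they show that stability data are finest exactly when the associated chain of torsion classes is maximal.
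They too extract two objects from an intermediate torsion class, but theirs are Harder--Narasimhan factors.
To reach Theorem \ref{intro} in that way, one needs the Harder--Narasimhan theorem to obtain stability data from $\phi$, and one must then pass from semistable to stable objects.
Working with stable objects from the start removes both steps.

Several of our ingredients are known, and we prove them again to keep the argument self-contained.
Lemmas \ref{exist} and \ref{schur} are weak forms of results in \cite{Ru}, and the fact that $\T_p$ is a torsion class is part of \cite[Proposition 2.17]{BST}.
Reducing the theorem to a statement about a single inclusion is the plan of \cite{BST}.
The idea of considering an object outside a torsion class whose proper quotients lie inside it is taken from the minimal extending modules of \cite{BCZ}, which were related to stable objects in \cite[Section 3.1]{LL}.
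The classes $\T\cap{}^\perp S$ are a standard tool in brick labelling, see \cite{DIRRT, AP, Ri}.
Our contribution is the direct proof of Proposition \ref{cover}, which shows that these elementary facts suffice.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability conditions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section contains the definitions, two lemmas on stable objects, and a description of $\T_p$ in terms of them.

\subsection{Stability functions}

We fix an essentially small abelian category $\A$ whose objects all have finite length, and a non-empty totally ordered set $\P$.
We write $\Obj^*(\A)$ for the non-zero objects of $\A$.
No ground field is assumed, and $\A$ may have infinitely many simple objects.

\begin{defi}[\cite{Ru, BST}]
A \textit{stability function} is an isomorphism-invariant map $\phi:\Obj^*(\A)\to\P$ with the \textit{see-saw property}: whenever $0\neq L\subsetneq M$, the sequence $\phi(L),\phi(M),\phi(M/L)$ is strictly increasing, strictly decreasing or constant.
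The element $\phi(M)$ is the \textit{phase} of $M$.
\end{defi}

From now on $\phi$ is a fixed stability function.

\begin{defi}[\cite{Ru}]\label{stable}
A non-zero object $S$ is \textit{stable} if $\phi(L)<\phi(S)$ for all $0\neq L\subsetneq S$.
By the see-saw property, it is equivalent to ask that $\phi(S)<\phi(S/L)$ for all $0\neq L\subsetneq S$.
\end{defi}

\subsection{Stable subobjects and quotients}

The first lemma takes the place of both filtration theorems of \cite{Ru}.

\begin{lem}\label{exist}
Every non-zero object $M$ has a stable subobject of phase at least $\phi(M)$ and a stable quotient of phase at most $\phi(M)$.
\end{lem}

\begin{proof}
Among the non-zero subobjects of $M$ of phase at least $\phi(M)$, which include $M$, choose $S$ of minimal length.
If $0\neq L\subsetneq S$, then $\phi(L)<\phi(M)\leq\phi(S)$, so $S$ is stable.
Dually, among the non-zero quotients of $M$ of phase at most $\phi(M)$, choose $Q$ of minimal length.
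If $0\neq L\subsetneq Q$, then $\phi(Q)\leq\phi(M)<\phi(Q/L)$, so $Q$ is stable.
\end{proof}

The second is a version of Schur's lemma.

\begin{lem}\label{schur}
If $S$ and $S'$ are non-isomorphic stable objects with $\phi(S)\leq\phi(S')$, then $\Hom_\A(S',S)=0$.
\end{lem}

\begin{proof}
A non-zero $f:S'\to S$ would give $\phi(S')\leq\phi(\im f)\leq\phi(S)\leq\phi(S')$.
These phases would all be equal, and stability would force $S'\cong\im f=S$.
\end{proof}

\subsection{Torsion classes}

As usual in a length category, a \textit{torsion class} is a full subcategory which contains $0$ and is closed under isomorphisms, quotients and extensions.
An intersection of torsion classes is a torsion class.
So is
\[
{}^\perp S=\{M\in\A:\Hom_\A(M,S)=0\}
\]
for any object $S$, because $\Hom_\A(-,S)$ is left exact.

Let $\T_p$ be as in the introduction, so that $\T_p\subseteq\T_q$ when $p\geq q$.
(This is the definition in \cite[Section 1]{BST}.
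The one in \cite[Section 2.3]{BST} tests only a quotient of least phase, and so gives the same class.)

\begin{prop}\label{torsion}
Let $p\in\P$. Then:
\begin{enumerate}[label=(\alph*)]
\item a stable object $S$ lies in $\T_p$ if and only if $\phi(S)\geq p$;
\item every object outside $\T_p$ has a stable quotient outside $\T_p$;
\item $\T_p=\bigcap{}^\perp S$, where $S$ runs through the stable objects outside $\T_p$. In particular, $\T_p$ is a torsion class.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The least phase of a non-zero quotient of $S$ is $\phi(S)$.

(b) Such an object has a non-zero quotient of phase less than $p$.
By Lemma \ref{exist}, that quotient has a stable quotient of phase less than $p$.

(c) If $M\in\T_p$ and $f:M\to S$ is a non-zero morphism to a stable object, then $p\leq\phi(\im f)\leq\phi(S)$, so $S\in\T_p$ by (a).
This proves the inclusion $\subseteq$, and (b) gives the other one.
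\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maximal green sequences and stable objects}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now know that the $\T_p$ form a chain of torsion classes.
In this section we use stable objects to detect whether this chain can be refined.

\begin{defi}[\cite{BST}]
A finite chain of torsion classes $\{0\}=\X_0\subsetneq\X_1\subsetneq\dots\subsetneq\X_n=\A$ is a \textit{maximal green sequence} if no torsion class lies strictly between two consecutive terms.
The function $\phi$ \textit{induces} this sequence if $\{\T_p:p\in\P\}=\{\X_0,\dots,\X_n\}$.
\end{defi}

We treat a single inclusion first.

\begin{prop}\label{cover}
Suppose that $\T_p\subsetneq\T_q$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item some torsion class $\X$ satisfies $\T_p\subsetneq\X\subsetneq\T_q$;
\item $\T_q\setminus\T_p$ contains two non-isomorphic stable objects.
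\end{enumerate}
\end{prop}

\begin{proof}
(a) implies (b):
It is enough to find one stable object in $\X\setminus\T_p$ and another in $\T_q\setminus\X$.
The first exists by Proposition \ref{torsion}(b), since $\X$ is closed under quotients.

For the second, choose $M\in\T_q\setminus\X$ of minimal length.
Then $M\neq0$, and Lemma \ref{exist} gives a stable subobject $S\subseteq M$ with $\phi(S)\geq\phi(M)\geq q$.
Thus $S\in\T_q$ by Proposition \ref{torsion}(a).
The quotient $M/S$ lies in $\T_q$ and is shorter than $M$, so $M/S\in\X$.
Since $\X$ is closed under extensions and $M\notin\X$, we get $S\notin\X$.

\medskip
(b) implies (a):
Call the two objects $S$ and $S'$, with $\phi(S)\leq\phi(S')$, and consider the torsion class
\[
\X=\T_q\cap{}^\perp S .
\]
It contains $\T_p$ by Proposition \ref{torsion}(c).
Moreover $S'\in\X\setminus\T_p$ by Lemma \ref{schur}, and $S\in\T_q\setminus\X$ because $\mathrm{id}_S\neq0$.
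\end{proof}

The theorem follows by applying this to each step of the chain.

\begin{theorem}\label{main}
Let $\phi:\Obj^*(\A)\to\P$ be a stability function none of whose values is a maximal element of $\P$.
Then the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\phi$ induces a maximal green sequence;
\item $\phi$ is discrete and the set $\{\T_p:p\in\P\}$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Under either condition there are finitely many classes $\T_p$.
List them as $\X_0\subsetneq\dots\subsetneq\X_n$.

Every simple object $S$ is stable, and by hypothesis there is some $p>\phi(S)$.
So $S\in\T_{\phi(S)}\subseteq\X_n$, while $S\notin\T_p\supseteq\X_0$.
Hence $\X_n=\A$ by closure under extensions, and $\X_0=\{0\}$ because every non-zero object has a simple quotient.

Each stable object therefore lies in exactly one of the differences $\X_i\setminus\X_{i-1}$.
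Two stable objects lie in the same difference if and only if they belong to the same classes $\T_p$, and by Proposition \ref{torsion}(a) this happens if and only if they have the same phase.
Thus $\phi$ is discrete if and only if no difference contains two non-isomorphic stable objects.
By Proposition \ref{cover}, this says precisely that no torsion class lies strictly between $\X_{i-1}$ and $\X_i$ for any $i$.
\end{proof}

\begin{rmk}
The hypothesis on $\P$ cannot be dropped.
If $\phi(M)$ is maximal in $\P$, then Lemma \ref{exist} gives a stable object of that phase.
This object lies in every $\T_p$, so the chain does not contain $\{0\}$.
An example satisfying (b) is the category of finite-dimensional vector spaces with $\P$ a single point.
\end{rmk}

\begin{rmk}
Proposition \ref{cover} assumes no finiteness of the chain, and it also recovers \cite[Proposition 3.4]{BST}.
Suppose that $\T_p\subsetneq\T_q$ with no $\T_r$ strictly in between.
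By Proposition \ref{torsion}(a), a stable object $S$ lies in $\T_q\setminus\T_p$ exactly when $\T_p\subsetneq\T_{\phi(S)}\subseteq\T_q$, that is, when $\T_{\phi(S)}=\T_q$; and all such $S$ have the same phase.
So the inclusion cannot be refined if and only if, for each $q'$ with $\T_{q'}=\T_q$, there is at most one stable object of phase $q'$ up to isomorphism.
\end{rmk}

\end{document}
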